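\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathtools}

\title[Local structure of the overconvergent de Rham--Witt complex]{A short proof of the local structure theorem for the overconvergent de Rham--Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\newcommand{\vp}{\operatorname{v}_{p}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Osep}{\Omega^{\mathrm{sep}}_{R^{\dagger}/W(k)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\newtheorem{coro}[equation]{Corollary}
\newtheorem{deff}[equation]{Definition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rema}[equation]{Remark}
\newtheorem{thrm}[equation]{Theorem}
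\newtheorem*{thrm*}{Theorem}

\begin{document}

\begin{abstract}
Mu\~noz-Bertrand proved that an overconvergent de Rham--Witt form on a smooth variety has, locally, a unique expansion along explicit forms, with coefficients in a Monsky--Washnitzer algebra which satisfy a uniform growth condition. We derive this theorem from one division with remainder, iterated along the canonical filtration. The proof applies to every \'etale algebra over a polynomial ring.
\end{abstract}

\maketitle

\section*{Introduction}

The de Rham--Witt complex of Deligne and Illusie \cite{Ill} computes the crystalline cohomology of a smooth variety over a perfect field of characteristic $p$. For open varieties one prefers rigid cohomology, which in the smooth affine case is the de Rham cohomology of a weakly complete lift $R^{\dagger}$ in the sense of Monsky and Washnitzer \cite{MW}. Davis, Langer and Zink \cite{DLZ} connected the two constructions, by imposing a growth condition on de Rham--Witt forms.

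A lift of the Frobenius turns their overconvergent complex into an $R^{\dagger}$-module. Mu\~noz-Bertrand described this module locally in the main theorem of \cite[section 9]{MB2}, and went on to use the description in his work on $F$-isocrystals \cite{MB3}. Our purpose is to give a short proof of his theorem, in the following form.

\begin{thrm*}
Let $k$ be a perfect Noetherian ring of characteristic $p$, and let $\Rb$ be an \'etale $k[X_{1},\ldots,X_{n}]$-algebra. Let $R$ be a smooth lift of $\Rb$ over $W(k)$, let $\phi$ be a lift of the Frobenius to $R^{\dagger}$, and let $t_{\phi}\colon\Osep\to W\Omega_{\Rb/k}$ be the associated Lazard morphism. Then $t_{\phi}$ has overconvergent image, and every $x\in W^{\dagger}\Omega^{q}_{\Rb/k}$ can be written in exactly one way as:
\begin{equation*}
x=\sum_{e\in H(q)}t_{\phi}(r_{e}\widetilde{e})+\sum_{e\in G(q)}t_{\phi}(r_{e})e+d\Bigl(\sum_{e\in G(q-1)}t_{\phi}(r_{e})e\Bigr),\qquad r_{e}\in R^{\dagger}.
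\end{equation*}

A family $(r_{e})$ arises in this way if and only if it lifts to a family $(s_{e})$ of overconvergent power series with $\wt_{c}(s_{e})\le\mu+c\,u(e)$, for some $c>0$ and $\mu\in\mathbb{R}$ independent of $e$.
\end{thrm*}

Here $H(q)$ and $G(q)$ are the sets of basic Witt differentials introduced in \cite{MB2}, which we recall in definition \ref{reduced}, and $p^{u(e)}$ is the denominator of the weight of $e$. The $\widetilde{e}$ are the products of $q$ differentials of lifted coordinates. For a power series, $\wt_{c}(\sum_{b}\eta_{b}T^{b})=\sup_{b}\{|b|-c\vp(\eta_{b})\}$.

A smooth variety is covered by the spectra of such rings $\Rb$, and the lifts $R$ and $\phi$ always exist \cite[04D1]{Stacks}, \cite[3.3.4]{Ara}. So the theorem describes the complex locally on any smooth variety. In \cite{MB2}, the ring $\Rb$ is also required to be finite and free over a localisation of the polynomial ring; we do not need this. Remark \ref{comparison} recovers the growth condition in the form in which it is stated there.

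The original proof, which is the only one we know of, proceeds modulo successive powers of $p$. It rests on a study of products of basic Witt differentials, on the theorem that certain functions $\zeta_{\varepsilon}$ are pseudovaluations \cite{MB1}, on a theory of overconvergent Witt vectors of relatively perfect algebras, and on a structure theorem for the full de Rham--Witt complex. Polynomial rings, Witt vectors and general forms each have their own approximation process.

We use none of these results. We approximate along the canonical filtration, in all degrees and directly for $\Rb$. Its $m$-th graded piece is generated by the images under $V^{m}$ and $dV^{m}$ of ordinary differential forms, so each step is a problem of commutative algebra: to expand a form of $\Omega_{\Rb/k}$ over the $p^{m}$-th powers. This raises polynomial degrees by $O(p^{m})$. But $V^{m}$ divides degrees by $p^{m}$, so that \emph{each step costs a constant which does not depend on $m$}. The degrees thus grow linearly in $m$, and this is the definition of overconvergence.

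The first section recalls Illusie's description of the complex of a polynomial ring. Apart from it, we only quote formal properties of the de Rham--Witt complex, of weak completions and of the Lazard morphism. The second section contains two lemmas on $\Omega_{\Rb/k}$, from which the third one deduces the division. In the fourth section we bound the error caused by the Lazard morphism, and in the last one we prove the theorem.

Several ideas come from earlier work. The triangular bases of section 1 are those of Langer and Zink \cite{LZ}. Iterated Frobenius decompositions are bounded by a geometric series in \cite[lemma 2.39]{DLZW} and \cite[section 6]{MB2}, and approximation along the $V$-adic filtration is used for Witt vectors in \cite[section 8]{MB2}. The overconvergence of the Lazard morphism is due to Davis, Langer and Zink \cite[section 3]{DLZ}; we reprove it from the ghost equations, as in \cite[section 7]{MB2}. Lemma \ref{relations} uses the $H$-bases of Macaulay \cite{Mac}. Detecting the graded pieces of the canonical filtration with $F^{m}$ and $F^{m}d$ goes back to \cite[I.3]{Ill}.

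\section*{Notations}

A perfect Noetherian ring of characteristic $p$ is a finite product of perfect fields, because each of its maximal ideals equals its own square. All the objects in the theorem split along this product, as a lift of the Frobenius fixes idempotents. So from now on $k$ is a perfect field. We write $\sigma$ for the Frobenius of $W(k)$, and lifts of the Frobenius are $\sigma$-semilinear. We omit $k$ from the notation for complexes.

A bar denotes reduction modulo $p$, and $\vp$ is the $p$-adic valuation. We fix $N\ge1$ and put $S\coloneqq W(k)[T_{1},\ldots,T_{N}]$. The indicator function of a set $J$ is $\chi_{J}$.

\section{Weights on the de Rham--Witt complex of a polynomial ring}

The material of this section is classical. Let $A$ be a smooth $k$-algebra. The complex $W\Omega_{A}$ of \cite[I]{Ill} is a differential graded $W(k)$-algebra, functorial in $A$, with $W\Omega^{0}_{A}=W(A)$. It is separated and complete for its canonical filtration by differential graded ideals $\Fil^{m}$. In degree zero $\Fil^{m}$ is $V^{m}W(A)$, and $W\Omega_{A}/\Fil^{1}=\Omega_{A}$. The ring endomorphism $F$ and the additive endomorphism $V$ satisfy:
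\begin{gather*}
FV=VF=p,\qquad FdV=d,\qquad V(xF(y))=V(x)y,\\
V(\Fil^{m})\subset\Fil^{m+1},\qquad F(\Fil^{m+1})\subset\Fil^{m}.
\end{gather*}
It follows that:
\begin{equation}\label{vv}
V^{i}(x)V^{j}(y)=V^{i+j}\bigl(F^{j}(x)F^{i}(y)\bigr)\in\Fil^{i+j}.
\end{equation}
By \cite[proposition I.3.4]{Ill}, we also have:
\begin{equation}\label{timesp}
x\in\Fil^{m}\iff px\in\Fil^{m+1}.
\end{equation}

We now take $A=\Sbar$. A \textbf{weight} is an element $a\in\mathbb{N}[1/p]^{N}$. We put $|a|\coloneqq\sum_{i}a_{i}$, $\vp(a)\coloneqq\min_{i}\vp(a_{i})$ and $u(a)\coloneqq\max\{0,-\vp(a)\}$. Write $\ell_{i}\coloneqq dT_{i}/T_{i}$ and $\ell_{J}\coloneqq\prod_{i\in J}\ell_{i}$. The forms $T^{a}\ell_{J}$, where $a$ is a weight and $J\subset\Supp(a)$, are a basis of a differential graded $W(k)[1/p]$-algebra, on which:
\begin{equation*}
d(T^{a}\ell_{J})=T^{a}\Bigl(\sum_{i}a_{i}\ell_{i}\Bigr)\ell_{J},\qquad F(\eta T^{a}\ell_{J})=\sigma(\eta)T^{pa}\ell_{J},\qquad V=pF^{-1}.
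\end{equation*}
Let $E=\bigoplus_{a}E_{a}$ be the subalgebra, graded by the weights, of the forms $x$ such that both $x$ and $dx$ have coefficients in $W(k)$.

\begin{thrm}[Deligne, Illusie]\label{model}
There are compatible isomorphisms of differential graded $W(k)$-algebras $E/(V^{m}E+dV^{m}E)\cong W\Omega_{\Sbar}/\Fil^{m}$, which respect $F$ and $V$ and send $T_{i}$ to $[T_{i}]$.
\end{thrm}

\begin{proof}
This is \cite[th\'eor\`eme I.2.5]{Ill}, with the base change \cite[I.1.9.2]{Ill} from $\mathbb{F}_{p}$ to $k$. See also \cite[section 2]{LZ}.
\end{proof}

Given a weight $a$, order $\Supp(a)$ by increasing $\vp(a_{i})$, breaking ties by increasing $i$. A subset $I=\{i_{1}\prec\cdots\prec i_{q}\}$ cuts $\Supp(a)$ into consecutive intervals $I_{0},I_{1},\ldots,I_{q}$, where $I_{l}$ starts at $i_{l}$ for $l\ge1$ and $I_{0}$ may be empty. Put:
\begin{equation*}
\theta_{a,I}\coloneqq\prod_{l=1}^{q}\sum_{i\in I_{l}}p^{-\vp(a_{i_{l}})}a_{i}\ell_{i},\qquad e(a,I)\coloneqq\begin{cases}p^{u(a)}T^{a}\theta_{a,I}&\text{if }I_{0}\neq\emptyset,\\T^{a}\theta_{a,I}&\text{if }I_{0}=\emptyset.\end{cases}
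\end{equation*}
These are the \textbf{basic Witt differentials} of \cite{LZ}, denoted by $e(1,a,I)$ in \cite{MB2}.

The form $\theta_{a,I}$ is a $\mathbb{Z}$-linear combination of the $\ell_{J}$, where $J$ consists of one index from each of $I_{1},\ldots,I_{q}$. The coefficient of $\ell_{I}$ is prime to $p$, and every other $J$ is obtained from $I$ by moving indices upwards. So the matrix expressing the $\theta_{a,I}$ in terms of the $\ell_{J}$ is triangular, and invertible over $\mathbb{Z}_{(p)}$.

If $I_{0}=\emptyset$, then $T^{a}\theta_{a,I}$ is closed. Otherwise, let $I^{+}$ be the union of $I$ and the first element of $\Supp(a)$. Then:
\begin{equation}\label{dbasic}
d(T^{a}\theta_{a,I})=p^{\vp(a)}T^{a}\theta_{a,I^{+}}.
\end{equation}
Hence the $e(a,I)$ are a $W(k)$-basis of $E_{a}$. As $\theta_{pa,I}=\theta_{a,I}$, we have for $m\ge u(a)$:
\begin{equation}\label{vbasic}
V^{m}\bigl(e(p^{m}a,I)\bigr)=\begin{cases}p^{m-u(a)}e(a,I)&\text{if }I_{0}\neq\emptyset,\\p^{m}e(a,I)&\text{if }I_{0}=\emptyset.\end{cases}
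\end{equation}

By these two formulae, the part of weight $a$ of $V^{m}E+dV^{m}E$ is $p^{\max\{m-u(a),0\}}E_{a}$. So every $x\in W\Omega_{\Sbar}$ is uniquely a convergent sum $\sum_{a}x_{a}$ with $x_{a}\in E_{a}$, and $x$ lies in $\Fil^{m}$ if and only if all the $x_{a}$ do. We view $S$ and its $p$-adic completion inside $W(\Sbar)$, by means of $T_{i}=[T_{i}]$.

\begin{deff}
For $x\in W\Omega_{\Sbar}$, let $\ord(x)\coloneqq\sup\{m\mid x\in\Fil^{m}\}$. For $c>0$, put:
\begin{equation*}
\wt(x)\coloneqq\sup_{x_{a}\neq0}|a|,\qquad\wt_{c}(x)\coloneqq\sup_{x_{a}\neq0}\{|a|-c\ord(x_{a})\}.
\end{equation*}
We call $x$ \textbf{overconvergent} if $\wt_{c}(x)<+\infty$ for some $c$.
\end{deff}

This is the definition of \cite{DLZ}, whose Gauss norm is $\gamma_{\varepsilon}=-\varepsilon\wt_{1/\varepsilon}$. For a quotient $A$ of $\Sbar$, the complex $W^{\dagger}\Omega_{A}$ is the image in $W\Omega_{A}$ of the overconvergent forms; it does not depend on the presentation \cite[definition 1.1]{DLZ}. The weak completion $S^{\dagger}$ consists of the overconvergent elements of the completion of $S$.

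For $m\in\mathbb{N}$ and $\lambda\in\mathbb{R}$, consider the closed graded subgroup:
\begin{equation*}
M(m,\lambda)\coloneqq\{x\in\Fil^{m}W\Omega_{\Sbar}\mid\wt(x)\le\lambda\}.
\end{equation*}
Weights add up in products, are preserved by $d$, are multiplied by $p$ under $F$ and are divided by $p$ under $V$. This gives the following rules, which we use freely:
\begin{gather*}
M(0,\lambda)M(m,\mu)\subset M(m,\lambda+\mu),\\
dM(m,\lambda)\subset M(m,\lambda),\qquad pM(m,\lambda)\subset M(m+1,\lambda),\\
FM(0,\lambda)\subset M(0,p\lambda),\qquad VM(m,\lambda)\subset M(m+1,\lambda/p).
\end{gather*}
Only finitely many components of a form lie outside $\Fil^{m+1}$, so theorem \ref{model} yields:
\begin{equation}\label{graded}
M(m,\lambda)=V^{m}M(0,p^{m}\lambda)+dV^{m}M(0,p^{m}\lambda)+M(m+1,\lambda).
\end{equation}
Sorting the components by their order, we also find:
\begin{equation}\label{slope}
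x\in\Fil^{m}\text{ and }\wt_{c}(x)\le\mu\iff x\in\sum_{i\ge m}M(i,\mu+ci),
\end{equation}
where the right-hand side is the set of sums of series with one term in each group.

The number $\wt_{c}(x)$ does not increase with $c$, and $\wt_{c}(px)=\wt_{c}(x)-c$. In degree zero, \eqref{vv} shows that:
\begin{equation}\label{submult}
\forall x,y\in W(\Sbar),\quad\wt_{c}(xy)\le\wt_{c}(x)+\wt_{c}(y).
\end{equation}

\begin{lemm}\label{teichmuller}
For every $f\in\Sbar$, we have $\wt([f])\le\deg(f)$.
\end{lemm}

\begin{proof}
Let $\lambda\coloneqq\deg(f)$. The Witt vectors $w$ with $\deg(w_{i})\le p^{i}\lambda$ for all $i$ form a group $U$, because the $i$-th polynomial defining subtraction is isobaric of weight $p^{i}$. Let $w\in U\cap\Fil^{m}$. For each term $\alpha T^{b}$ of $w_{m}$, the vector $V^{m}([\alpha T^{b}])$ lies in $U\cap M(m,\lambda)$, and subtracting all of these from $w$ leaves an element of $U\cap\Fil^{m+1}$. Repeating this, we get $[f]\in U\subset M(0,\lambda)$.
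\end{proof}

\section{The de Rham complex of an \'etale algebra}

From now on, $\Rb$ is an \'etale $k[X_{1},\ldots,X_{n}]$-algebra. We fix a surjective morphism of $k$-algebras $\pi\colon\Sbar\to\Rb$, with $N\ge n$ and $\pi(T_{i})=X_{i}$ for $i\le n$. It induces:
\begin{equation*}
\pi\colon W\Omega_{\Sbar}\to W\Omega_{\Rb},\qquad\pi_{1}\colon W\Omega_{\Sbar}\to\Omega_{\Rb}.
\end{equation*}
The kernel $K$ of the first map is a graded ideal, stable under $d$ and $V$.

\begin{deff}\label{reduced}
A pair $(a,I)$ is \textbf{reduced} if $a_{i}\le1$ for all $i$, and:
\begin{equation*}
\{i\mid a_{i}=1\}\subset I\subset\Supp(a)\subset\{1,\ldots,n\}.
\end{equation*}
Among the forms $e(a,I)$ with $(a,I)$ reduced and $\#I=q$, those with $u(a)=0$ make up the set $H(q)$, and those with $u(a)>0$ and $I_{0}\neq\emptyset$ make up the set $G(q)$. We put $G(-1)\coloneqq\emptyset$, and $u(e)\coloneqq u(a)$ for $e=e(a,I)$.
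\end{deff}

Thus $H(q)$ consists of the products $dT_{I}\coloneqq\prod_{i\in I}dT_{i}$ with $I\subset\{1,\ldots,n\}$ and $\#I=q$. These are the sets of \cite[section 9]{MB2}, where the indices with $a_{i}=1$ are listed separately. For every reduced pair, we have $e(a,I)\in M(u(a),n)$. There are finitely many reduced pairs with a given $u(a)$.

\begin{lemm}\label{pbasis}
Let $m\in\mathbb{N}$. Every $\omega\in\Omega^{q}_{\Rb}$ has a unique expansion:
\begin{equation*}
\omega=\sum_{(a,I)}r_{a,I}^{p^{m}}\,\pi_{1}\bigl(e(p^{m}a,I)\bigr),\qquad r_{a,I}\in\Rb,
\end{equation*}
over the reduced pairs with $u(a)\le m$ and $\#I=q$.

There is a constant $C_{1}\ge0$, depending only on $\pi$, such that if $\omega\in\pi_{1}(M(0,p^{m}\lambda))$, then each $r_{a,I}$ is the image of a polynomial of degree at most $\lambda+C_{1}$.
\end{lemm}

\begin{proof}
The relative Frobenius of an \'etale morphism is an isomorphism \cite[0EBS]{Stacks}, and the $dX_{J}$ are a basis of $\Omega_{\Rb}$. So $\omega$ is uniquely a sum $\sum r_{b,J}^{p^{m}}X^{b}dX_{J}$, where $b\in\{0,\ldots,p^{m}-1\}^{n}$ and $\#J=q$. Setting $a=p^{-m}(b+\chi_{J})$ identifies the pairs $(b,J)$ with the reduced pairs $(a,J)$ of the statement, and $T^{b}dT_{J}=T^{p^{m}a}\ell_{J}$.

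If $(a,I)$ is reduced, the indices with $a_{i}=1$ come last in $\Supp(a)$, and each of them is an interval $I_{l}$ on its own. So $\theta_{a,I}$ only involves forms $\ell_{J}$ with $(a,J)$ reduced. By triangularity, the $\pi_{1}(e(p^{m}a,I))$ and the $X^{b}dX_{J}$ are related by an invertible matrix over $\mathbb{F}_{p}$. This proves the first claim, and it remains to bound the $r_{b,J}$.

Let $A_{\mu}\subset\Rb$ be the image of the polynomials of degree at most $\mu$, and let $A_{\mu}^{[m]}$ be the $k$-vector space of the $p^{m}$-th powers of its elements. Choose $D\ge0$ satisfying the finitely many conditions:
\begin{equation*}
\pi_{1}(dT_{J'})\in\sum_{J}A_{D}\,dX_{J},\qquad\pi(T^{\beta})\in\sum_{0\le b_{i}<p}A_{D}^{[1]}X^{b},
\end{equation*}
where $J'\subset\{1,\ldots,N\}$ and $\beta\in\{0,\ldots,p-1\}^{N}$. Every monomial is such a $T^{\beta}$ times the $p$-th power of a monomial, so $A_{\mu}\subset\sum_{0\le b_{i}<p}A_{\mu/p+D}^{[1]}X^{b}$. As $2D/p+D\le2D$, induction on $m$ gives:
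\begin{equation*}
A_{\mu}\subset\sum_{0\le b_{i}<p^{m}}A_{\mu/p^{m}+2D}^{[m]}X^{b}.
\end{equation*}
Since $\omega\in\sum_{J}A_{p^{m}\lambda+D}\,dX_{J}$, we can take $C_{1}\coloneqq3D$.
\end{proof}

The second lemma lifts relations from $\Omega_{\Rb}$ to $W\Omega_{\Rb}$ at a bounded cost.

\begin{lemm}\label{relations}
There is a constant $C_{2}\ge0$, depending only on $\pi$, such that every $y\in M(0,\lambda)$ with $\pi_{1}(y)=0$ lies in $K+M(1,\lambda+C_{2})$.
\end{lemm}

\begin{proof}
The kernel $Q$ of $\Omega_{\Sbar}\to\Omega_{\Rb}$ is additively generated by the forms $f\,dT_{J}$ and $h\,df\,dT_{J}$, with $f,h\in\Sbar$ and $\pi(f)=0$. These lift to $[f]\,dT_{J}$ and $[h]\,d[f]\,dT_{J}$. So by lemma \ref{teichmuller}, each element of $Q$ has a lift in $K$ on which $\wt$ is bounded.

Grade $\Omega_{\Sbar}$ by giving weight one to the $T_{i}$ and the $dT_{i}$. As it is a Noetherian $\Sbar$-module, there are $\kappa_{1},\ldots,\kappa_{l}\in Q$ whose parts of highest weight generate the same $\Sbar$-module as those of all the elements of $Q$. Choose $C_{2}\ge0$ such that each $\kappa_{i}$ has a lift $\widehat{\kappa}_{i}\in K\cap M(0,C_{2})$.

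The image of $y$ in $\Omega_{\Sbar}$ lies in $Q$ and has weight at most $\lambda$. Removing its part of highest weight repeatedly, we write it as $\sum_{i}h_{i}\kappa_{i}$ with $\deg(h_{i})\le\lambda$. Then $y-\sum_{i}[h_{i}]\widehat{\kappa}_{i}$ lies in $\Fil^{1}$, and in $M(0,\lambda+C_{2})$ by lemma \ref{teichmuller}.
\end{proof}

\section{Division with remainder}

In degree $q$, a \textbf{family} will always be indexed by $H(q)\sqcup G(q)\sqcup G(q-1)$. For a family $s$ with values in $S^{\dagger}$, put:
\begin{equation*}
\Sigma(s)\coloneqq\sum_{e\in H(q)\sqcup G(q)}s_{e}e+d\Bigl(\sum_{e\in G(q-1)}s_{e}e\Bigr)\in W\Omega^{q}_{\Sbar}.
\end{equation*}
This series converges whatever its coefficients are, because $e\in\Fil^{u(e)}$. The same will hold for the similar series of the next sections.

\begin{deff}
A family $s$ has \textbf{type} $(m,\lambda)$ if $s_{e}=0$ when $u(e)>m$, and if $s_{e}\in p^{m-u(e)}S$ and $\wt(s_{e})\le\lambda$ when $u(e)\le m$.
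\end{deff}

For such a family, $\Sigma(s)\in M(m,\lambda+n)$. The heart of the proof is the following approximate converse.

\begin{prop}\label{division}
There is a constant $C\ge0$, depending only on $\pi$, with the following property. For all $m$ and $\lambda$ and every $x\in M(m,\lambda)$ of degree $q$, there is a family $s$ of type $(m,\lambda+C)$ such that:
\begin{equation*}
x-\Sigma(s)\in K+M(m+1,\lambda+C).
\end{equation*}
\end{prop}

\begin{proof}
Let $D\coloneqq C_{1}+C_{2}+n$ and $C\coloneqq2D$. First consider $y\in M(0,p^{m}\lambda)$ of degree $q$. Lemma \ref{pbasis} provides polynomials $g_{a,I}\in S$ with $\wt(g_{a,I})\le\lambda+C_{1}$ such that $\pi_{1}$ kills:
\begin{equation*}
y-\sum_{(a,I)}F^{m}(g_{a,I})\,e(p^{m}a,I)\in M\bigl(0,p^{m}(\lambda+C_{1}+n)\bigr).
\end{equation*}
By lemma \ref{relations}, this form lies in $K+M(1,p^{m}(\lambda+D))$. Applying $V^{m}$, we get:
\begin{equation*}
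V^{m}(y)-\sum_{(a,I)}g_{a,I}V^{m}\bigl(e(p^{m}a,I)\bigr)\in K+M(m+1,\lambda+D).
\end{equation*}

Now use \eqref{vbasic}. If $u(a)>0$ and $I_{0}=\emptyset$, the term indexed by $(a,I)$ is $p^{m}g_{a,I}e(a,I)$, which lies in $M(m+1,\lambda+D)$ and can be dropped. What remains is:
\begin{equation}\label{vdivision}
V^{m}(y)-\sum_{\substack{e\in H(q)\sqcup G(q)\\u(e)\le m}}p^{m-u(e)}g_{e}e\in K+M(m+1,\lambda+D).
\end{equation}

We turn to $x$. By \eqref{graded}, we may assume that $x=V^{m}(y)+dV^{m}(z)$, where $y,z\in M(0,p^{m}\lambda)$ have degrees $q$ and $q-1$. Apply \eqref{vdivision} to $z$, and then apply $d$. The terms indexed by $G(q-1)$ have the required shape. Those indexed by $H(q-1)$ add up to $p^{m}dh=V^{m}(F^{m}(dh))$ for some $h\in M(0,\lambda+D)$. To finish, apply \eqref{vdivision} to $y+F^{m}(dh)$, with $\lambda+D$ in place of $\lambda$.
\end{proof}

\section{Growth of the Lazard morphism}

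Let $B$ be a $W(k)$-algebra without $p$-torsion, and let $\psi$ be a lift of the Frobenius to $B$. For $b\in B$, there are unique $b_{0},b_{1},\ldots\in B$ such that:
\begin{equation}\label{ghost}
\forall m\in\mathbb{N},\quad\sum_{j=0}^{m}p^{j}b_{j}^{p^{m-j}}=\psi^{m}(b).
\end{equation}
The \textbf{Lazard morphism} $t_{\psi}\colon B\to W(\overline{B})$ sends $b$ to $(\overline{b_{0}},\overline{b_{1}},\ldots)$. It is a morphism of $W(k)$-algebras, functorial in $(B,\psi)$ \cite[0.1.3]{Ill}. It extends to a morphism of differential graded algebras $\Omega^{\mathrm{sep}}_{B/W(k)}\to W\Omega_{\overline{B}}$, whose source is the largest $p$-adically separated quotient of the de Rham complex.

In this section, $\Phi$ is any lift of the Frobenius to $S^{\dagger}$.

\begin{lemm}\label{lazard}
There is $c_{0}>0$ such that for every $g\in S$ with $\wt(g)\le\lambda$:
\begin{equation*}
t_{\Phi}(g)-g\in\sum_{j\ge1}M(j,\lambda+c_{0}j).
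\end{equation*}
\end{lemm}

\begin{proof}
As $\Phi(T_{i})\in T_{i}^{p}+pS^{\dagger}$, we can choose $c_{0}$ so large that $\wt_{c_{0}}(\Phi(T_{i}))\le p$ for all $i$. Applying \eqref{submult} to each term of a power series $s$, we get $\wt_{pc}(\Phi(s))\le p\wt_{c}(s)$ for all $c\ge c_{0}$. Let $b$ be one of the $T_{i}$, and let $c_{m}\coloneqq p^{m}c_{0}$. Then $\wt_{c_{m}}(\Phi^{m}(b))\le p^{m}$.

We claim that $\wt_{c_{m}}(b_{m})\le p^{m}+mc_{m}$ for all $m$. If this holds for all $j<m$, then for these $j$:
\begin{equation*}
\wt_{c_{m}}\bigl(p^{j}b_{j}^{p^{m-j}}\bigr)\le p^{m-j}(p^{j}+jc_{j})-jc_{m}=p^{m}.
\end{equation*}
So \eqref{ghost} gives $\wt_{c_{m}}(p^{m}b_{m})\le p^{m}$, which is the claim.

In particular $\deg(\overline{b_{m}})\le p^{m}(1+c_{0}m)$, and $V^{m}([\overline{b_{m}}])\in M(m,1+c_{0}m)$ by lemma \ref{teichmuller}. Summing over $m$ gives $\wt_{c_{0}}(t_{\Phi}(T_{i}))\le1$, so $\wt_{c_{0}}(t_{\Phi}(g))\le\lambda$ by \eqref{submult}. Since $t_{\Phi}(g)-g\in\Fil^{1}$, the lemma follows from \eqref{slope}.
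\end{proof}

For a family $s$ with values in $S^{\dagger}$, put:
\begin{equation*}
\Sigma_{\Phi}(s)\coloneqq\sum_{e\in H(q)}t_{\Phi}(s_{e}e)+\sum_{e\in G(q)}t_{\Phi}(s_{e})e+d\Bigl(\sum_{e\in G(q-1)}t_{\Phi}(s_{e})e\Bigr),
\end{equation*}
where $t_{\Phi}(s_{e}\,dT_{I})=t_{\Phi}(s_{e})\prod_{i\in I}dt_{\Phi}(T_{i})$.

\begin{prop}\label{error}
If $s$ has type $(m,\lambda)$, then:
\begin{equation*}
\Sigma_{\Phi}(s)-\Sigma(s)\in\sum_{j\ge1}M\bigl(m+j,\lambda+n+(n+1)c_{0}j\bigr).
\end{equation*}
\end{prop}

\begin{proof}
We treat one index $e$ at a time. Multiplication by $p$ raises the filtration by one, so we may assume that $m=u(e)$. By lemma \ref{lazard}, $t_{\Phi}(s_{e})=s_{e}+\sum_{j\ge1}w_{j}$ for some Witt vectors $w_{j}\in M(j,\lambda+c_{0}j)$.

If $e\in G(q)\sqcup G(q-1)$, then $e$ is in the image of $V^{m}$ by \eqref{vbasic}, while $w_{j}$ is in the image of $V^{j}$. By \eqref{vv}, both $w_{j}e$ and its differential lie in $M(m+j,\lambda+n+c_{0}j)$.

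If $e=dT_{I}\in H(q)$, then $m=0$. Expand by lemma \ref{lazard} each factor of the product $t_{\Phi}(s_{e})\prod_{i\in I}dt_{\Phi}(T_{i})$; there are at most $n+1$ of them. One term of the result is $s_{e}e$. In any other term, let $j\ge1$ be the largest index that occurs. That term lies in $M(j,\lambda+n+(n+1)c_{0}j)$, and there are finitely many terms for each $j$.
\end{proof}

\section{The structure theorem}

Let $R$ be a smooth lift of $\Rb$ over $W(k)$, and let $\phi$ be a lift of the Frobenius to $R^{\dagger}$. The ring $R^{\dagger}$ is $p$-adically separated and without $p$-torsion, and $R^{\dagger}/pR^{\dagger}=\Rb$.

Any choice of lifts of the $\pi(T_{i})$ defines a morphism $\rho\colon S^{\dagger}\to R^{\dagger}$. A morphism of weakly complete finitely generated algebras which is surjective modulo $p$ is surjective \cite[theorem 3.2]{MW}, so $\rho$ is onto. Hence there are $\delta_{i}\in S^{\dagger}$ such that $\phi(\rho(T_{i}))=\rho(T_{i}^{p}+p\delta_{i})$. Setting $\Phi(T_{i})\coloneqq T_{i}^{p}+p\delta_{i}$, we get a lift of the Frobenius to $S^{\dagger}$ with $\rho\circ\Phi=\phi\circ\rho$.

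For $e=dT_{I}\in H(q)$, let $\widetilde{e}\coloneqq\prod_{i\in I}d\rho(T_{i})$. For a family $r$ with values in $R^{\dagger}$, put:
\begin{equation*}
\Sigma_{\phi}(r)\coloneqq\sum_{e\in H(q)}t_{\phi}(r_{e}\widetilde{e})+\sum_{e\in G(q)}t_{\phi}(r_{e})\pi(e)+d\Bigl(\sum_{e\in G(q-1)}t_{\phi}(r_{e})\pi(e)\Bigr).
\end{equation*}
This is the series of the introduction, where we wrote $e$ for $\pi(e)$. By functoriality:
\begin{equation}\label{descent}
\pi(\Sigma_{\Phi}(s))=\Sigma_{\phi}(\rho(s)).
\end{equation}

We start with uniqueness.

\begin{prop}\label{uniqueness}
We have $\Sigma_{\phi}(r)\in\Fil^{m}$ if and only if $p^{m-u(e)}$ divides $r_{e}$ whenever $u(e)<m$. In particular, $\Sigma_{\phi}$ is injective.
\end{prop}

\begin{proof}
The condition is sufficient because $e\in\Fil^{u(e)}$. Conversely, let $m\ge1$ and $\Sigma_{\phi}(r)\in\Fil^{m}$. We first show by induction on $u<m$ that $\overline{r_{e}}=0$ when $u(e)=u$. For $u=0$, this holds because the image of $\Sigma_{\phi}(r)$ in $\Omega_{\Rb}$ is $\sum_{e\in H(q)}\overline{r_{e}}\,\pi_{1}(e)$.

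Let $u\ge1$. The terms with $u(e)<u$ are divisible by $p$, and those with $u(e)>u$ lie in $\Fil^{u+1}$. By \eqref{vbasic}, we are left with:
\begin{equation*}
V^{u}(y)+dV^{u}(z)\in pW\Omega_{\Rb}+\Fil^{u+1},\qquad y\coloneqq\sum_{\substack{e=e(a,I)\in G(q)\\u(a)=u}}F^{u}(t_{\phi}(r_{e}))\,\pi\bigl(e(p^{u}a,I)\bigr),
\end{equation*}
where $z$ is the same sum over $G(q-1)$. Applying $F^{u}d$ and $F^{u}$, we find that $dy$ and $dz$ lie in $\Fil^{1}$. By \eqref{dbasic}, their images in $\Omega_{\Rb}$ have the form:
\begin{equation*}
\sum_{e=e(a,I)}\overline{r_{e}}^{\,p^{u}}\pi_{1}\bigl(e(p^{u}a,I^{+})\bigr).
\end{equation*}
The pairs $(a,I^{+})$ are reduced and distinct, so all these $\overline{r_{e}}$ vanish by lemma \ref{pbasis}.

Now put $r'_{e}\coloneqq r_{e}/p$ if $u(e)<m$, and $r'_{e}\coloneqq0$ otherwise. Then $p\Sigma_{\phi}(r')\in\Fil^{m}$, so $\Sigma_{\phi}(r')\in\Fil^{m-1}$ by \eqref{timesp}. We conclude by induction on $m$.
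\end{proof}

\begin{thrm}\label{main}
Let $C$ and $c_{0}$ be as in proposition \ref{division} and lemma \ref{lazard}. Let $\mu\in\mathbb{R}$ and $c\ge C+n+(n+1)c_{0}$.
\begin{enumerate}
\item For every $x\in W\Omega^{q}_{\Sbar}$ with $\wt_{c}(x)\le\mu$, there is a family $s$ in $S^{\dagger}$ such that $\pi(x)=\pi(\Sigma_{\Phi}(s))$, and $\wt_{c}(s_{e})\le\mu+C+c\,u(e)$ for all $e$.
\item If a family $s$ in $S^{\dagger}$ satisfies $\wt_{c}(s_{e})\le\mu+c\,u(e)$ for all $e$, then we have $\wt_{c}(\Sigma_{\Phi}(s))\le\mu+n$.
\end{enumerate}

In particular, every element of $W^{\dagger}\Omega^{q}_{\Rb}$ equals $\Sigma_{\phi}(r)$ for a unique family $r$ in $R^{\dagger}$, and the theorem of the introduction holds.
\end{thrm}

\begin{proof}
Suppose that for each $m$ we have a family $s^{(m)}$ of type $(m,\lambda_{m})$, and that the $p$-adic sum $s\coloneqq\sum_{m}s^{(m)}$ has values in $S^{\dagger}$. Then:
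\begin{equation}\label{continuity}
\Sigma_{\Phi}(s)=\sum_{m}\Sigma_{\Phi}(s^{(m)}).
\end{equation}
Indeed, $\sum_{m\ge l}s^{(m)}_{e}$ is divisible by $p^{\max\{l-u(e),0\}}$, so $\Sigma_{\Phi}$ maps this tail into $\Fil^{l}$.

We prove (1). Starting from $x^{(0)}\coloneqq x$, we construct forms $x^{(m)}\in\Fil^{m}$ of degree $q$ with $\wt_{c}(x^{(m)})\le\mu$, and families $s^{(m)}$ of type $(m,\mu+cm+C)$, such that:
\begin{equation*}
x^{(m)}\equiv\Sigma_{\Phi}(s^{(m)})+x^{(m+1)}\pmod{K}.
\end{equation*}
Given $x^{(m)}$, let $\lambda\coloneqq\mu+cm$ and $Z\coloneqq\sum_{j\ge1}M(m+j,\lambda+cj)$. By \eqref{slope}, we have $x^{(m)}\in M(m,\lambda)+Z$. Apply proposition \ref{division} to the first summand. As $c\ge C$, we get a family $s^{(m)}$ of type $(m,\lambda+C)$ with $x^{(m)}-\Sigma(s^{(m)})\in K+Z$. As $C+n+(n+1)c_{0}j\le cj$ for $j\ge1$, proposition \ref{error} gives $\Sigma_{\Phi}(s^{(m)})-\Sigma(s^{(m)})\in Z$. So the congruence holds for some $x^{(m+1)}\in Z$, which has the required properties by \eqref{slope}.

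Now $\wt_{c}(s^{(m)}_{e})\le\mu+cm+C-c(m-u(e))=\mu+C+c\,u(e)$. Hence $s\coloneqq\sum_{m}s^{(m)}$ satisfies the same bound, and has values in $S^{\dagger}$. Since $x^{(m)}$ tends to zero, \eqref{continuity} gives $\pi(x)=\pi(\Sigma_{\Phi}(s))$.

We prove (2). Let $s^{(m)}_{e}$ be the sum of the terms of the power series $s_{e}$ whose coefficient has valuation $m-u(e)$. Then $s^{(m)}$ has type $(m,\mu+cm)$, so $\Sigma(s^{(m)})$ lies in $M(m,\mu+n+cm)$. By proposition \ref{error} and \eqref{slope}, $\wt_{c}(\Sigma_{\Phi}(s^{(m)}))\le\mu+n$, and we conclude with \eqref{continuity}.

Finally, every element of $W^{\dagger}\Omega^{q}_{\Rb}$ is of the form $\pi(x)$, where $\wt_{c}(x)<+\infty$ for all large $c$. By \eqref{descent}, its expansion exists and satisfies the growth condition by (1), and it is unique by proposition \ref{uniqueness}. By (2), the growth condition is also sufficient. Applied to $H(0)=\{1\}$, this shows that $t_{\phi}(R^{\dagger})$ lies in the differential graded algebra $W^{\dagger}\Omega_{\Rb}$, hence so does the image of $\Osep$.
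\end{proof}

\begin{rema}\label{comparison}
\upshape
In \cite{MB2}, the growth of $x=\sum\eta_{a,I}e(a,I)$ is measured by:
\begin{equation*}
\zeta_{\varepsilon}(x)=\inf_{(a,I)}\{2N\vp(\eta_{a,I})+\nu(a,I)u(a)-\varepsilon|a|\},
\end{equation*}
where $\nu(a,I)$ is $\#I$ if $I_{0}=\emptyset$, and $\#I+1$ otherwise. For $a\neq0$ we have $1\le\nu(a,I)\le N$, so that:
\begin{equation*}
-\varepsilon\wt_{1/\varepsilon}(x)\le\zeta_{\varepsilon}(x)\le-\varepsilon\wt_{2N/\varepsilon}(x).
\end{equation*}
The two notions of overconvergence therefore agree. Moreover $\zeta_{\varepsilon}(e)\ge u(e)-\varepsilon n$, so for $\varepsilon=1/c$ the family of theorem \ref{main} (1) satisfies:
\begin{equation*}
\forall e\in H(q)\sqcup G(q)\sqcup G(q-1),\quad\zeta_{\varepsilon}(s_{e})+\zeta_{\varepsilon}(e)\ge-\varepsilon(\mu+C+n).
\end{equation*}

Thus the series $\Sigma_{\Phi}(s)$ for which $\zeta_{\varepsilon}(s_{e})+\zeta_{\varepsilon}(e)$ is bounded below, for some $\varepsilon>0$, map onto $W^{\dagger}\Omega^{q}_{\Rb}$. This is the surjectivity assertion in the main theorem of \cite{MB2}. The presentation used there is one of those allowed here, and our proof of (1) and (2) works for any lift $\Phi$ of the Frobenius to $S^{\dagger}$.
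\end{rema}

We end with the decomposition of the complex into an integral and a fractional part. For these rings, it contains the integral comparison with Monsky--Washnitzer cohomology, which Ertl and Sprang \cite{ES} proved for all smooth affine varieties.

\begin{coro}
The morphism $t_{\phi}\colon\Osep\to W^{\dagger}\Omega_{\Rb}$ is injective, and its image has a contractible complement as a complex of $W(k)$-modules.
\end{coro}

\begin{proof}
The $R^{\dagger}$-module $\Osep$ is finitely generated, and $p$ lies in the Jacobson radical of $R^{\dagger}$ \cite[theorems 4.5 and 1.6]{MW}. So it is generated by the $\widetilde{e}$, by Nakayama's lemma. Let $L^{q}$ be the module of overconvergent forms of degree $q$ whose coefficients vanish outside $G(q)$. The growth condition is preserved when some coefficients are replaced by zero, so theorem \ref{main} gives:
\begin{equation*}
W^{\dagger}\Omega^{q}_{\Rb}=t_{\phi}\bigl(\Omega^{\mathrm{sep},q}_{R^{\dagger}/W(k)}\bigr)\oplus L^{q}\oplus d(L^{q-1}).
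\end{equation*}
By proposition \ref{uniqueness}, both $t_{\phi}$ and the restriction of $d$ to each $L^{q}$ are injective.
\end{proof}

\end{document}
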